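\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
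\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cork}{\operatorname{cork}}

\title{Permutation modules and the growth of\\ Tate--Shafarevich groups in division towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a number field $K$ and let $p$ be any prime. We show that the $p$-primary Tate--Shafarevich groups of $E$ over the number fields in the tower $K(E[p^\infty])/K$ are unbounded, provided that $E$ has finite rank over $K(E[p],\mu_{p^\infty})$, as is always expected. For curves over $\QQ$ with a rational $p$-isogeny the result is unconditional. The essential case is that of vanishing $\mu$-invariant, in which we prove that the corank of the Tate--Shafarevich group over $K(E[p^n],\mu_{p^\infty})$ is eventually at least a positive constant times $p^n$. The proof plays Weiss' rigidity theorem for permutation lattices against the local terms of an extended Selmer module.
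\end{abstract}

\section{Introduction}

A basic aim of Iwasawa theory is to understand the two ends of the descent sequence
\begin{equation}\label{descent}
0\to E(L)\otimes\Qp/\Zp\to\Sel(E/L)\to\Sha(E/L)(p)\to0
\end{equation}
of an elliptic curve $E$ as $L$ climbs an infinite tower of fields. What the theory controls directly is the middle term. In abelian towers the two ends are usually separated with the help of $L$-values. In noncommutative towers this information is seldom available.

Fix an elliptic curve $E$ over a number field $K$ with $\operatorname{End}_{\overline K}(E)=\mathbb Z$, and a prime $p$. Put $K_n=K(E[p^n])$, $K_n^\cyc=K_n(\mu_{p^\infty})$ and $K_\infty=\bigcup_nK_n$. By a theorem of Greenberg \cite[Appendix]{CH}, stated there for $p\geq5$, the Selmer group of $E$ over $K_\infty$ has infinite $\Zp$-corank. This leaves open whether the Tate--Shafarevich group takes part in the growth, or whether all of it could come from rational points. Our purpose is to show that the Tate--Shafarevich group always grows, subject only to the finiteness of the rank over a single cyclotomic $\Zp$-extension.

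More precisely, let $F$ be a finite extension of $K$ in $K_\infty$ such that $\mu_{2p}\subset F$ and $K_\infty/F$ is pro-$p$. If $E(F^\cyc)$ has finite rank, then $\Sha(E/L)[p]$ is unbounded as $L$ runs over the finite extensions of $K$ in $K_\infty$ (Corollary \ref{unbounded}). There is no condition on $p$ or on the reduction of $E$. The finiteness of this rank has been expected since Mazur's paper \cite{Ma}, and by the work of Kato and Rohrlich it is known when $E$ is defined over $\QQ$ and $F/\QQ$ is abelian. So the result is unconditional for every non-CM curve over $\QQ$ with a rational $p$-isogeny (Corollary \ref{overQ}). The statement is immediate from \eqref{descent} if $\Sel(E/F^\cyc)[p]$ is infinite. All the difficulty lies in the remaining case, in which the dual Selmer group over $F^\cyc$ is a torsion module with $\mu$-invariant zero. In that case we prove (Theorem \ref{main}) that there are positive constants $c_1,c_2$ with
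\begin{equation*}
c_1p^{n}\leq\cork_{\Zp}\Sha(E/K_n^\cyc)(p)\leq c_2p^{3n}\qquad\text{for all large }n\ .
\end{equation*}
The upper bound is of a familiar kind (cf.\ \cite{CH,HM,HL}). The new part is the lower bound.

The known mechanisms for growth do not apply here. Harris \cite{Ha} constructs points in towers of this type, and root numbers force Selmer coranks over number fields to grow \cite{CFKS}; the latter growth should also be due to points. Positive $\mu$-invariants make $\Sha$ grow, and T.\ and V.\ Dokchitser \cite{DD} determined the resulting difference between isogenous curves in $p$-adic Lie towers. Clark and Sharif \cite{ClS} make $\Sha(E/L)[p]$ large by choosing the fields $L$ suitably, whereas our fields are prescribed and unramified outside a fixed finite set. For the curves of conductor $11$, Fisher \cite{Fi} computed the $5$-part of $\Sha$ over the fields of $5$-division points. We know of no earlier general lower bound for $\Sha$ in the division tower when $\mu=0$. Nor is the result a formal property of $p$-adic Lie extensions: in the false Tate curve extensions with a Selmer module of $\Lambda(H)$-rank one studied in \cite{CFKS}, the whole Selmer corank over each cyclotomic layer is attained over a number field, and so should come from points.

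In section \ref{selmer} we attach to $E$ a module $M$ over the Iwasawa algebra of an open subgroup $G$ of $\Gal(K_\infty/K)$. It is the dual of an extended Selmer group in the sense of Nekov\'a\v{r} \cite{N}. It is free over the Iwasawa algebra of $H=G\cap\SL_2(\Zp)$, in analogy with the results of \cite{HM,Gr}, and it maps onto an explicit module built from local terms at $p$ and at the multiplicative primes.

If the Tate--Shafarevich groups over all the fields $K_n^\cyc$ were finite, then $G$ would act through a finite quotient on the coinvariants of $M$ under each congruence subgroup of $H$. In section \ref{rigid} we deduce from a theorem of Weiss \cite{W} that such a module is generated by elements with nontrivial stabilizers in $G$. In section \ref{local} we show that the local terms forbid this. The reasons are that there is no $\Zp$-valued Haar measure on $\Zp$, and that the canonical line in the Tate module of a non-CM curve has more than two conjugates. Thus $\Sha(E/K_n^\cyc)(p)$ is infinite for some $n$. In section \ref{growth} a congruence argument turns this into the lower bound above, and section \ref{example} treats curves over $\QQ$.

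We do not decide whether $\Sha(E/K_\infty)(p)$ itself is nonzero, as the classes we find might capitulate higher up in the tower. We also do not claim that $p^n$ is the true order of growth.

\subsection{Notation}

The curve $E/K$, the prime $p$ and the field $F$ are as above throughout. One may always take $F=K(E[p],\mu_{2p})$. We write $L^\cyc=L(\mu_{p^\infty})$; for a finite extension $L$ of $F$ this is the cyclotomic $\Zp$-extension of a totally imaginary field. $\Sel$ denotes the $p^\infty$-Selmer group and $\Sha(p)$ the $p$-primary part of the Tate--Shafarevich group. Over infinite extensions these are the direct limits over the finite subextensions.

Put $T=T_p(E)$ and $T^*=\Hom(T,\Zp)$. A basis of $T$ identifies $\Gal(K_\infty/K)$ with a subgroup of $\GL_2(\Zp)$, which is open by Serre's theorem \cite[IV.2.2]{S}. We fix $k\geq2$ such that $F\subseteq K_k$ and $\Gal(K_\infty/K_k)=1+p^kM_2(\Zp)$. For $n\geq k$ we put
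\begin{align*}
G_n&=\Gal(K_\infty/K_n)=1+p^nM_2(\Zp)\ , & G&=G_k\ ,\\
H_n&=\Gal(K_\infty/K_n^\cyc)=G_n\cap\SL_2(\Zp)\ , & H&=H_k\ ,
\end{align*}
and $\Gamma=G/H\cong\Zp$. The group $H$ is uniform of dimension $3$. We have $H_n=\{h^{p^{n-k}}\mid h\in H\}$, $[H_n:H_{n+1}]=p^3$ and $[G,H]\subseteq H_{k+1}$. The closed subgroup generated by $g\in G$ is denoted by $\langle g\rangle$.

We write $\Lambda(\cdot)$ for the Iwasawa algebra over $\Zp$, $(\cdot)^\vee$ for the Pontryagin dual, $M_U$ for the $U$-coinvariants of $M$, and $\rk$, $\cork$ for ranks and coranks over $\Zp$. For duality theorems and Euler characteristic formulas in Galois cohomology we refer to \cite[Chapters VII, VIII]{NSW}.

\subsection{Selmer groups over the cyclotomic layers}

\begin{df}
Let $w$ be a prime of $K_\infty$. If $E$ has potentially multiplicative reduction at $w$, let $C_w\subset E[p^\infty]$ be the image of $\mu_{p^\infty}$ under the Tate parametrization. If $w\mid p$ and $E$ has potentially good reduction at $w$, let $C_w\subseteq E[p^\infty]$ be the kernel of reduction. In both cases put $D_w=E[p^\infty]/C_w$.
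\end{df}

So $D_w=0$ in the potentially supersingular case, and $D_w\cong\Qp/\Zp$ as a group otherwise. For a prime of a subfield of $K_\infty$ we use the same notation, after choosing a prime of $K_\infty$ above it.

\begin{pro}\label{kummer}
Let $L$ be a finite extension of $F$ or of $F^\cyc$ in $K_\infty$. Let $\kappa_w\subseteq H^1(L_w,E[p^\infty])$ be the image of the Kummer map and let $\lambda_w$ be the kernel of $H^1(L_w,E[p^\infty])\to H^1(L_w,D_w)$.
\begin{enumerate}[a)]
\item If $w\mid p$ and $L\supseteq F^\cyc$, then $\kappa_w=\lambda_w$.
\item If $E$ has split multiplicative reduction over $L_w$, then $\kappa_w=\lambda_w$.
\item If $w\mid p$, $L/F$ is finite and $E$ has good reduction over $L_w$, then $\kappa_w\subseteq\lambda_w$.
\end{enumerate}
\end{pro}
\begin{proof}
The group $\lambda_w$ is the image of $H^1(L_w,C_w)$. Part a) is the theorem of Coates and Greenberg \cite[Proposition 4.3]{CG}, as $L_w$ is deeply ramified. In b) both groups are the image of $L_w^\times\otimes\Qp/\Zp$. For c) note that the points of the formal group have finite index in $E(L_w)$, and that they are $p$-divisible within the formal group over $\overline{L_w}$.
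\end{proof}

\begin{hyp}\label{hyp}
The group $\Sel(E/F^\cyc)[p]$ is finite.
\end{hyp}

Equivalently, $\Sel(E/F^\cyc)^\vee$ is finitely generated over $\Zp$. The following consequences are standard (cf.\ \cite{HM} for the first), but we need them for all $p$ and all reduction types.

\begin{lem}\label{standard}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}[a)]
\item The group $\Sel(E/K_n^\cyc)[p]$ is finite for all $n\geq k$.
\item Over $K_k$ the reduction of $E$ is everywhere good or split multiplicative, and it is ordinary at the good primes above $p$.
\item No nonzero point of $E[p]$ lies in $C_w$ for all the primes $w\mid p$ of $K_\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_S$ be the maximal extension of $F$ unramified outside $p$ and the bad primes of $E/F$. For a finite extension $\mathcal L$ of $F^\cyc$ in $K_\infty$ put
\begin{equation*}
R(\mathcal L)=\Ker\Big(H^1(F_S/\mathcal L,E[p])\to\bigoplus_{w\mid p}H^1(\mathcal L_w,D_w[p])\Big)\ .
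\end{equation*}
The map $H^1(F_S/\mathcal L,E[p])\to H^1(F_S/\mathcal L,E[p^\infty])[p]$ is surjective with finite kernel, and the maps $H^1(\mathcal L_w,D_w[p])\to H^1(\mathcal L_w,D_w)$ have finite kernels. Moreover, $H^1(\mathcal L_w,E[p])$ is finite for $w\nmid p$, and $\mathcal L$ has finitely many primes above each rational prime. So Proposition \ref{kummer} a) shows that $R(\mathcal L)$ is finite if and only if $\Sel(E/\mathcal L)[p]$ is. In particular $R(F^\cyc)$ is finite.

a) Let $P$ be the finite $p$-group $\Gal(K_n^\cyc/F^\cyc)$. By the global and local inflation-restriction sequences the map $R(F^\cyc)\to R(K_n^\cyc)^P$ has finite cokernel. An $\Fp[P]$-module with finitely many invariants is finite, so $R(K_n^\cyc)$ is finite.

b) For a finite layer $L$ of $F^\cyc/F$ the Euler characteristic formulas give
\begin{equation*}
\dim H^1(F_S/L,E[p])\geq[L:\QQ]\ ,\qquad \dim H^1(L_w,D_w[p])\leq[L_w:\Qp]+2\ .
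\end{equation*}
As $L$ grows, the number of primes $w\mid p$ stays bounded and their local degrees tend to infinity. Restriction to $F^\cyc$ has a kernel of dimension at most $2$. So $R(F^\cyc)$ would be infinite if $D_w=0$ for some $w\mid p$. Hence no prime above $p$ is potentially supersingular.

Now let $v$ be a prime of $K_k$, and recall that $E[p^2]\subset E(K_k)$. If $j(E)$ is not integral at $v$, then $E$ is locally the twist of a Tate curve by a character of order at most $2$. This character gives the action on $D_v[p^2]$, so it is trivial. If $j(E)$ is integral at $v$, then inertia acts through a finite group of automorphisms on the reduction $\tilde E$ acquired over a finite extension, and $E$ has good reduction at $v$ if this action is trivial \cite[\S2]{ST}. We have $T_p(\tilde E)\neq0$, so $\operatorname{Aut}(\tilde E)$ acts faithfully on this lattice. An automorphism of a $\Zp$-lattice which has finite order and is trivial modulo $p^2$ is the identity, whence the claim.

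c) Such a point would generate a trivial $\Gal(F_S/K_k)$-submodule $\Fp$ of $E[p]$, and $H^1(F_S/K_k^\cyc,\Fp)$ would map to $R(K_k^\cyc)$ with finite kernel. The former group is infinite by the global Euler characteristic formula, while the latter is finite.
\end{proof}

\section{An extended Selmer module over the division tower}\label{selmer}

In this section we assume Hypothesis \ref{hyp}. By Lemma \ref{standard} a) the numbers
\begin{equation*}
s_n=\cork\Sha(E/K_n^\cyc)(p)\qquad(n\geq k)
\end{equation*}
are finite. Let $\Sigma$ be the set of primes of $K_k$ that divide $p$ or are multiplicative for $E$. For $v\in\Sigma$ fix a prime of $K_\infty$ above $v$ with decomposition group $G_v\leq G$. The Tate module $T_v^-$ of $D_v$ is a quotient of $T$ of rank one, by Lemma \ref{standard} b). So $\ell_v=\Hom(T_v^-,\Zp)$ is a $G_v$-stable line in $T^*$, where by a line we mean a direct summand of rank one. We put
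\begin{equation*}
J=\bigoplus_{v\in\Sigma}\Lambda(G)\otimes_{\Lambda(G_v)}\ell_v\ ,\qquad \pi\colon J\to T^*,\quad g\otimes x\mapsto gx\ .
\end{equation*}
All the arithmetic that we need is contained in the following statement.

\begin{thm}\label{module}
There is a finitely generated $\Lambda(G)$-module $M$ with the following properties.
\begin{enumerate}[$(i)$]
\item $M$ is free of finite rank over $\Lambda(H)$.
\item There is a $\Lambda(G)$-homomorphism $M\to J$ with image $\Ker(\pi)$.
\item Let $n\geq k$. For every sufficiently large finite layer $L$ of $K_n^\cyc/K_n$ we have
\begin{equation*}
\rk M_{H_n}-\rk M_{\Gal(K_\infty/L)}\leq s_n\leq\rk M_{H_n}\ .
\end{equation*}
\end{enumerate}
\end{thm}

Let $K_\Sigma\supset K_\infty$ be the maximal extension of $K_k$ unramified outside $\Sigma$. For a discrete $p$-primary $G$-module $N$ we denote by $h^i(N)$ the cohomology of the Selmer complex (see \cite{N})
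\begin{equation*}
\operatorname{Cone}\Big(C^\bullet(K_\Sigma/K_k,T\otimes N)\to\bigoplus_{v\in\Sigma}C^\bullet(K_{k,v},T_v^-\otimes N)\Big)[-1]\ .
\end{equation*}
Here $C^\bullet$ stands for continuous cochains, and the tensor products are over $\Zp$ with the diagonal action. The $h^i$ form a $\delta$-functor commuting with direct limits, and there is a long exact sequence
\begin{equation}\label{long}
\cdots\to h^i(N)\to H^i(K_\Sigma/K_k,T\otimes N)\to\bigoplus_{v\in\Sigma}H^i(K_{k,v},T_v^-\otimes N)\to h^{i+1}(N)\to\cdots
\end{equation}
We need two lemmas on these functors.

\begin{lem}\label{euler}
We have $h^0(N)=0$ for all $N$, and $\dim h^1(\Fp)=\dim h^2(\Fp)<\infty$.
\end{lem}
\begin{proof}
We have $h^0(\Fp)=E[p]\cap\bigcap_{v\in\Sigma}C_v$. A point in this group is fixed by $G$, so it lies in every conjugate of every $C_v$. Hence it is zero by Lemma \ref{standard} c). As $G$ is pro-$p$, d\'evissage and passage to the limit give $h^0(N)=0$ for all $N$.

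The Galois groups in \eqref{long} have $p$-cohomological dimension at most $2$, since $K_k$ is totally imaginary. So $h^i=0$ for $i>3$, and $h^3(\Fp)$ is the cokernel of
\begin{equation*}
H^2(K_\Sigma/K_k,E[p])\to\bigoplus_{v\in\Sigma}H^2(K_{k,v},D_v[p])\ .
\end{equation*}
The Weil pairing identifies the Cartier dual of $D_v[p]$ with $C_v[p]$. By local duality and the Poitou--Tate sequence, $h^3(\Fp)^\vee$ consists of those elements of $\bigoplus_vC_v[p]$ that come from a single point of $E[p]$. This group is $h^0(\Fp)=0$. Finally, for $N=\Fp$ the global terms in \eqref{long} are finite with Euler characteristic $-[K_k:\QQ]$, and the local terms are finite with Euler characteristic $-\sum_{v\mid p}[K_{k,v}:\Qp]$. These are equal, so $\dim h^1(\Fp)=\dim h^2(\Fp)$.
\end{proof}

Put $I=\Lambda(G)^\vee$ and define $M=h^1(I)^\vee$. The second action of $G$ on $I$ makes $M$ a compact $\Lambda(G)$-module. Below, $\Hom_G$ means continuous $G$-homomorphisms.

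\begin{lem}\label{square}
For cofinitely generated $\Lambda(G)$-modules $N$ there is a natural isomorphism $h^1(N)\cong\Hom_G(M,N)$. Moreover, for some $d\geq0$ there is an exact sequence
\begin{equation}\label{presentation}
\Lambda(G)^d\to\Lambda(G)^d\to M\to0\ .
\end{equation}
\end{lem}
\begin{proof}
An element $x\in h^1(N)$ gives a map $N^\vee=\Hom_G(N,I)\to h^1(I)$, $f\mapsto f_*x$, whose dual lies in $\Hom_G(M,N)$. This natural transformation is an isomorphism for $N=I$. Both functors are left exact, the first one by Lemma \ref{euler}. Since $\Lambda(G)$ is noetherian, $N$ is the kernel of a map $I^a\to I^b$, and the first statement follows.

In particular $M$ is minimally generated by $d=\dim h^1(\Fp)$ elements. The number of relations in a minimal presentation is the dimension of
\begin{equation*}
\Ext^1_{\Lambda(G)}(M,\Fp)=\Coker\big(\Hom_G(M,I)\to\Hom_G(M,I/\Fp)\big)\ .
\end{equation*}
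This is the cokernel of $h^1(I)\to h^1(I/\Fp)$, so it embeds into $h^2(\Fp)$. By Lemma \ref{euler} it has dimension at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
We have natural identifications
\begin{equation*}
H^0(K_\Sigma/K_k,T\otimes N)=\Hom_G(T^*,N)\ ,\qquad\bigoplus_{v\in\Sigma}H^0(K_{k,v},T_v^-\otimes N)=\Hom_G(J,N)\ ,
\end{equation*}
under which the map between these groups in \eqref{long} is induced by $\pi$. Taking $N=I$ and dualizing we obtain an exact sequence $M\to J\overset{\pi}{\to}T^*$. This proves $(ii)$.

Let $L$ be $K_n^\cyc$ or a finite layer of $K_n^\cyc/K_n$, and put $U=\Gal(K_\infty/L)$. For $N=\Lambda(G/U)^\vee$ we have $h^1(N)=(M_U)^\vee$ by Lemma \ref{square}. So Shapiro's lemma turns \eqref{long} into
\begin{equation}\label{shapiro}
0\to E(L)[p^\infty]\to\bigoplus_{w}H^0(L_w,D_w)\to(M_U)^\vee\to S(L)\to0\ .
\end{equation}
Here $w$ runs over the finitely many primes of $L$ above $\Sigma$, and $S(L)\subseteq H^1(K_\Sigma/L,E[p^\infty])$ is defined by the local conditions $\lambda_w$. By Proposition \ref{kummer} we have $\Sel(E/L)\subseteq S(L)$, with equality for $L=K_n^\cyc$. The group $E(L)[p^\infty]=E[p^n]$ is finite. The group $H^0(L_w,D_w)$ is $\Qp/\Zp$ if $w$ is multiplicative. It is finite at the other primes $w$, because these lie above $p$ and have finite residue fields.

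Let $t_n$ be the number of multiplicative primes of $K_n^\cyc$. It is also the number of multiplicative primes of any large finite layer $L$. For such $L$ the sequence \eqref{shapiro} gives
\begin{equation*}
\rk M_{H_n}=t_n+\cork\Sel(E/K_n^\cyc)\ ,\qquad\rk M_{\Gal(K_\infty/L)}\geq t_n+\operatorname{rank}E(L)\ .
\end{equation*}
Hence $\operatorname{rank}E(L)$ is bounded, so it takes a constant value $r$ for large $L$, and $E(K_n^\cyc)\otimes\Qp/\Zp$ has corank at most $r$. Now \eqref{descent} yields $\rk M_{H_n}-t_n-r\leq s_n\leq\rk M_{H_n}$, and $(iii)$ follows.

By \eqref{shapiro} and Lemma \ref{standard} a) the module $M_H$ is finitely generated over $\Zp$. So $M$ is finitely generated over $\Lambda(H)$ by Nakayama's lemma. Applying $\Fp\otimes_{\Lambda(H)}\cdot$ to \eqref{presentation} we get an endomorphism of $\Fp[[\Gamma]]^d$ with finite cokernel, which is therefore injective. Let $Q$ be the image of the first map in \eqref{presentation}. Our endomorphism factors as
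\begin{equation*}
\Fp[[\Gamma]]^d\twoheadrightarrow\Fp\otimes_{\Lambda(H)}Q\to\Fp[[\Gamma]]^d\ ,
\end{equation*}
so the second arrow is injective as well. As $\Lambda(G)$ is flat over $\Lambda(H)$, this means that $\Tor_1^{\Lambda(H)}(\Fp,M)=0$. The ring $\Lambda(H)$ is noetherian and local, so $(i)$ holds.
\end{proof}

\section{Iwasawa modules with finite monodromy}\label{rigid}

In this section $M$ is any $\Lambda(G)$-module that is free of finite rank $\tau$ over $\Lambda(H)$. For $n\geq k$ we abbreviate $M_{H_n}$ to $M_n$. This is a free $\Zp[H/H_n]$-module of rank $\tau$. We fix an element $\gamma\in G\setminus H$ acting trivially on the finite group $M_k/pM_k$, and we put
\begin{equation*}
\theta_n=\gamma^{p^{n+1}}\ ,\qquad d_n(M)=\rk\,(\theta_n-1)M_n\ .
\end{equation*}
Since $\theta_n\in G_n$, it commutes with the action of $H$ on $M_n$.

\begin{lem}\label{theta}
We have $(\theta_n-1)M_n\subseteq p^2M_n$. Moreover, $\rk\,(\theta_m-1)M_n=d_n(M)$ for all $m\geq n$.
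\end{lem}
\begin{proof}
Let $\mathfrak n$ be the augmentation ideal of $\Fp[H/H_n]$. The graded ring of $\Fp[[H]]$ is a polynomial ring on the classes of $h_i-1$, where $h_1,h_2,h_3$ generate $H$ \cite[Theorem 7.24]{DDMS}. The $p^{n-k}$-th powers of these elements vanish in $\Fp[H/H_n]$. As $3p^{n-k}\leq p^n$, we get $\mathfrak n^{p^n}=0$.

Put $\overline M=M_n/pM_n$. The element $\gamma$ acts trivially on $\overline M/\mathfrak n\overline M$. It also acts trivially on $\mathfrak n/\mathfrak n^2$, which is a quotient of $H/H_{k+1}$. Hence $(\gamma-1)\mathfrak n^i\overline M\subseteq\mathfrak n^{i+1}\overline M$ for all $i$, so $\gamma^{p^n}$ acts trivially on $\overline M$. Its $p$-th power $\theta_n$ is then trivial modulo $p^2$. For $m\geq n$ the operator $1+\theta_m+\dots+\theta_m^{p-1}$ on $M_n$ is congruent to $p$ modulo $p^2$, so it is injective. Thus $\theta_{m+1}-1$ and $\theta_m-1$ have the same rank on $M_n$.
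\end{proof}

So $d_n(M)=0$ if and only if $G$ acts on $M_n$ through a finite quotient. To describe the modules for which this holds at every level we use the following result. A permutation lattice is one that has a $\Zp$-basis permuted by the group.

\begin{thm}[Weiss {\cite[Theorem 2]{W}}]\label{weiss}
Let $P$ be a finite $p$-group, $Q$ a normal subgroup of $P$, and $N$ a $\Zp[P]$-module that is free of finite rank over $\Zp$. If $N$ is free over $\Zp[Q]$ and $N^Q$ is a permutation lattice for $P/Q$, then $N$ is a permutation lattice for $P$.
\end{thm}

\begin{pro}\label{permutation}
Suppose that $d_n(M)=0$ for all $n\geq k$. Then $M$ has a $\Lambda(H)$-basis $y_1,\dots,y_\tau$ such that each $y_i$ is fixed by some $g_i\in G\setminus H$.
\end{pro}
\begin{proof}
Fix $n\geq k$. By assumption $\theta_n$ acts trivially on $M_n$, so $M_n$ is a lattice for the finite $p$-group $P=H\langle\theta_k\rangle/H_n\langle\theta_n\rangle$. It is free over the group ring of the normal subgroup $Q=H/H_n$. The norm map is a $P$-isomorphism from $M_k=(M_n)_Q$ to $M_n^Q$, and $P$ acts trivially on $M_k$ because $d_k(M)=0$. By Theorem \ref{weiss} there is a $P$-stable $\Zp$-basis $B$ of $M_n$.

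As $\Zp[Q\backslash B]\cong M_k$, the group $Q$ has $\tau$ orbits on $B$, and each of them is stable under $\theta_k$. So if $b_1,\dots,b_\tau$ represent these orbits, then they generate $M_n$ over $\Zp[Q]$, and each $b_i$ is fixed by an element of the coset $H\theta_k$.

Let $Z_n$ be the set of tuples $(y_i,g_i)_i\in(M\times H\theta_k)^\tau$ such that the $y_i$ form a basis of $M_k/pM_k$ and the elements $g_iy_i-y_i$ vanish in $M_n$. These are decreasing closed subsets of a compact space, and we have just seen that they are nonempty. Since $M=\varprojlim M_n$, a point of $\bigcap_nZ_n$ has the required properties.
\end{proof}

\begin{remark}
In other words, the restriction of $M$ to the open subgroup $G'=H\langle\theta_k\rangle$ is the permutation module $\bigoplus_i\Zp[[G'/\langle g_i\rangle]]$.
\end{remark}

\section{Selmer modules are not permutation modules}\label{local}

\begin{pro}\label{nonzero}
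Assume Hypothesis \ref{hyp} and let $M$ be the module of Theorem \ref{module}. Then $d_n(M)>0$ for some $n\geq k$.
\end{pro}
\begin{proof}
Suppose not. By Proposition \ref{permutation} and Theorem \ref{module} $(ii)$, the $\Lambda(G)$-module $\Ker(\pi)$ is then generated by elements with nontrivial stabilizers in $G$. We derive a contradiction in three steps.

\emph{Step 1. Elements of $J$ as measures.} Let $\PP\cong\PP^1(\Qp)$ be the space of lines in $T^*$. By a ball of level $r$ we mean the set of lines with a given image in $T^*/p^rT^*$. Let $\PP_r$ be the finite $G$-set of these balls, and write $[\ell]\in\PP_r$ for the ball containing $\ell$. As $G_v$ fixes $\ell_v$, there is a $\Lambda(G)$-homomorphism
\begin{equation*}
\pi_r\colon J\to T^*\otimes\Zp[\PP_r]\ ,\qquad g\otimes x\mapsto gx\otimes[g\ell_v]\quad(x\in\ell_v)\ .
\end{equation*}
For $y\in J$ and $B\in\PP_r$ let $\nu_y(B)\in T^*$ be the coefficient of $B$ in $\pi_r(y)$. The maps $\pi_r$ are compatible, so $\nu_y$ extends to a finitely additive $T^*$-valued function on the compact open subsets of $\PP$. It satisfies
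\begin{equation}\label{measure}
\nu_y(\PP)=\pi(y)\ ,\qquad\nu_{gy}(gB)=g\nu_y(B)\ ,\qquad\nu_y(B)\in\ell+p^rT^*\ \text{ for }\ell\in B\in\PP_r\ .
\end{equation}
Indeed, these hold for the elements $g\otimes x$, and hence in general by linearity and continuity. The elements $y$ with $\nu_y=0$ form the $\Lambda(G)$-submodule $\bigcap_r\Ker(\pi_r)$ of $J$.

\emph{Step 2. If $\pi(y)=0$ and $gy=y$ with $1\neq g\in G$, then $\nu_y=0$.} If $g$ is scalar, then it acts trivially on $\PP$. So $g\nu_y(B)=\nu_y(B)$ for all $B$, which forces $\nu_y=0$.

Assume that $g$ is not scalar. Then neither is $\log g$, and all the powers $g^{p^i}$ have the same fixed points in $\PP$, namely the eigenlines of $\log g$. These form a set $\Phi$ with at most two elements. Let $B$ be a ball disjoint from $\Phi$ and let $j\geq1$. Choose a power $g'=g^{p^i}$ that stabilizes $B$ and acts trivially on $T^*/p^jT^*$. The element $(g')^{p^{j-1}}$ has no fixed point in the compact set $B$. So for large $r$ it fixes no ball of level $r$ contained in $B$. The orbits of $g'$ on these balls then have length divisible by $p^j$. By \eqref{measure} the function $\nu_y$ is constant modulo $p^j$ on each orbit. Hence $\nu_y(B)\in p^jT^*$ for all $j$, that is, $\nu_y(B)=0$.

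It follows that $\nu_y$ is a sum of point masses $x_\ell$ placed at the points $\ell\in\Phi$. By \eqref{measure} we have $x_\ell\in\ell$ and $\sum_{\ell\in\Phi}x_\ell=0$. Two distinct lines meet only in $0$, so every $x_\ell$ vanishes.

\emph{Step 3. Three lines.} By Step 2 and our assumption we have $\nu_y=0$ for all $y\in\Ker(\pi)$. Take any $v\in\Sigma$ and a generator $x$ of $\ell_v$. As $G$ is open in $\GL_2(\Zp)$, there are $g_1,g_2,g_3\in G$ for which the lines $g_i\ell_v$ are distinct. Since $T^*$ has rank $2$, there is a nontrivial relation $\sum_ia_ig_ix=0$ with $a_i\in\Zp$. The element $y=\sum_ia_ig_i\otimes x$ lies in $\Ker(\pi)$, and $\nu_y$ has mass $a_ig_ix$ at the point $g_i\ell_v$. So $\nu_y\neq0$, a contradiction.
\end{proof}

\begin{remark}
Step 3 has no analogue for a curve with complex multiplication, where there are only two lines $\ell_v$, exchanged by complex conjugation.
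\end{remark}

\section{The growth of the Tate--Shafarevich group}\label{growth}

The next result spreads the conclusion of Proposition \ref{nonzero} from one level to all higher ones.

\begin{pro}\label{spread}
Let $M$ be a $\Lambda(G)$-module that is free of finite rank over $\Lambda(H)$, and suppose that $d_{n_0}(M)>0$ for some $n_0\geq k$. Then there is a constant $c_1>0$ such that $d_n(M)\geq c_1p^n$ for all $n\geq n_0$.
\end{pro}

Let $\hh=\mathfrak{sl}_2(\Zp)$ and put
\begin{equation*}
X_0=\begin{pmatrix}0&1\\p&0\end{pmatrix}\in\hh\ ,\qquad t=\exp(p^{n_0}X_0)\in H_{n_0}\ .
\end{equation*}
Note that $X_0$ has no eigenvector in $\Qp^2$, and that $t$ has order $p^{m-n_0}$ modulo $H_m$ for $m\geq n_0$. We first use Clifford theory to show that a $t$-invariant vector of high level generates a large representation.

\begin{lem}\label{clifford}
There is a constant $c_0$ with the following property. Let $V$ be a finite-dimensional representation over $\Qp$ of a finite quotient of $H$, and let $m\geq n_0$. If some vector of $V$ is fixed by $t$ but not by $H_m$, then $\dim V\geq p^{2m-c_0}$.
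\end{lem}
\begin{proof}
We view $\hh^*=\Hom(\hh,\Zp)$ as a lattice in $\mathfrak{sl}_2(\Qp)$ by means of the trace form. Let $\mathcal X$ be the compact set of those $x\in\hh^*\setminus p\hh^*$ with $x(X_0)=0$. The orthogonal complement of a nonzero nilpotent element is a Borel subalgebra, which cannot contain $X_0$. So every $x\in\mathcal X$ is regular semisimple, and $\operatorname{tr}(x^2)\neq0$. Consequently $\Qp x+[\mathfrak{sl}_2(\Qp),x]=\mathfrak{sl}_2(\Qp)$, and the orbit of $x$ under $\Zp^\times\times H$, acting by scaling and conjugation, is open. By compactness there is an integer $c\geq1$ such that for every $x\in\mathcal X$
\begin{enumerate}[(1)]
\item the orbit of $x$ under $\Zp^\times\times H$ contains $x+p^c\hh^*$;
\item there is an element $Y\in\hh\cap\Qp x$ with $x(Y)=p^c$.
\end{enumerate}

Let $u\in V$ be the given vector and let $j>m$ be minimal such that $H_j$ fixes $u$. Replacing $V$ by $V^{H_j}$, we may assume that $H_j$ acts trivially. At the cost of enlarging $c_0$ we may also assume that $j$ is large in terms of $n_0$ and $c$. Put $i=\lfloor j/2\rfloor+1$. The exponential map identifies $p^i\hh/p^j\hh$ with the abelian normal subgroup $A=H_i/H_j$ of $H/H_j$. Fix an isomorphism $\psi\colon\Qp/\Zp\to\mu_{p^\infty}(\overline{\Qp})$. The characters of $A$ are
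\begin{equation*}
\chi_x\colon\exp(Z)\mapsto\psi(p^{-j}x(Z))\ ,\qquad x\in\hh^*/p^{j-i}\hh^*\ ,
\end{equation*}
and they take values in the field $\mathbb K=\Qp(\mu_{p^{j-i}})$. Let $V_x$ be the $\chi_x$-eigenspace in $V\otimes\mathbb K$.

As $u$ is not fixed by $H_{j-1}$, it has a nonzero component in some $V_x$ with $x\notin p\hh^*$. As $u$ is fixed by $\exp(p^iX_0)\in\langle t\rangle$, we have $x(X_0)\equiv0\pmod{p^{j-i}}$. Since $X_0\notin p\hh$, we can choose the representative $x$ in $\mathcal X$.

Take $Y$ as in (2). The element $h=\exp(p^kY)\in H$ centralizes $x$, so it preserves $V_x$. Its power $h^{p^{i-k}}=\exp(p^iY)$ acts on $V_x$ by a root of unity of order $p^{j-i-c}>1$. Hence the eigenvalues of $h$ on $V_x$ have order $p^{j-k-c}$, and so they have degree $p^{i-k-c}$ over $\mathbb K$. Therefore $\dim_{\mathbb K}V_x\geq p^{i-k-c}$. This dimension does not change when $x$ is conjugated by $H$. Nor does it change when $x$ is multiplied by an element of $\Zp^\times$, because $V$ is defined over $\Qp$. By (1) we obtain at least $p^{3(j-i-c)}$ characters in this way. So
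\begin{equation*}
\dim V\geq p^{3j-2i-k-4c}\geq p^{2j-2-k-4c}\geq p^{2m-k-4c}\ .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{spread}]
By Lemma \ref{theta} the element $\theta_{n_0}$ acts on $M_{n_0}$ as $1+p^a\beta$, where $a\geq2$ and $\beta$ is an endomorphism not divisible by $p$. Let $n\geq n_0$. Taking $p$-th powers repeatedly we find
\begin{equation}\label{exact}
\theta_n-1\equiv p^{a+n-n_0}\beta\pmod{p^{a+n-n_0+1}}\qquad\text{on }M_{n_0}\ .
\end{equation}

Put $W=(\theta_n-1)M_n$. This is an $H$-submodule of $M_n$ of rank $d=d_n(M)$, and $d\geq1$ by \eqref{exact}. Let $q$ be the order of $t$ on $W$. It is a power of $p$, and the $q$-th cyclotomic polynomial divides the characteristic polynomial of $t$, so $q\leq2d$. Let $m\geq n_0$ be minimal with $p^{2m-c_0}>d$. Then $p^{2m}\leq Cd$ with a constant $C$ independent of $n$. We claim that
\begin{equation}\label{claim}
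q\,p^{2m}\geq p^{2n-a}\ .
\end{equation}
This gives $2Cd^2\geq p^{2n-a}$, which is the assertion of the proposition.

The claim is clear if $m\geq n$, so let $m<n$. For $w\in W$ the element $w'=(1+t+\dots+t^{q-1})w$ of $W$ is fixed by $t$. By Lemma \ref{clifford}, applied to $W\otimes\Qp$, it is fixed by $H_m$ as well. So it is invariant under the subgroup $U=\langle t\rangle H_m/H_n$ of $H_{n_0}/H_n$, which has order
\begin{equation*}
|U|=p^{3(n-m)+m-n_0}=p^{3n-2m-n_0}\ .
\end{equation*}
As $M_n$ is free over $\Zp[U]$, the element $w'$ is a norm for $U$. Hence its image in $M_{n_0}$ is divisible by $|U|$. This image is $q$ times the image of $w$, so
\begin{equation*}
q(\theta_n-1)M_{n_0}\subseteq p^{3n-2m-n_0}M_{n_0}\ .
\end{equation*}
Comparing with \eqref{exact} we get $q\,p^{a+n-n_0}\geq p^{3n-2m-n_0}$, which is \eqref{claim}.
\end{proof}

We now put the pieces together.

\begin{thm}\label{main}
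Let $E$ be an elliptic curve without complex multiplication over a number field $K$ and let $p$ be a prime. Let $F\supseteq K(\mu_{2p})$ be a number field in $K_\infty=K(E[p^\infty])$ such that $K_\infty/F$ is pro-$p$. Assume that $\Sel(E/F^\cyc)[p]$ is finite. Then there are constants $c_1,c_2>0$ such that for all large $n$
\begin{equation*}
c_1p^n\leq\cork\Sha\big(E/K(E[p^n],\mu_{p^\infty})\big)(p)\leq c_2p^{3n}\ .
\end{equation*}
\end{thm}
\begin{proof}
Let $M$ be the module of Theorem \ref{module} and let $\tau$ be its rank over $\Lambda(H)$. For $m\geq n$ the fixed fields of the groups $H_n\langle\theta_m\rangle$ are finite layers of $K_n^\cyc/K_n$, and they exhaust $K_n^\cyc$. So Theorem \ref{module} $(iii)$ and Lemma \ref{theta} give
\begin{equation*}
d_n(M)\leq s_n\leq\tau p^{3(n-k)}\ .
\end{equation*}
By Propositions \ref{nonzero} and \ref{spread} we have $d_n(M)\geq c_1p^n$ for all large $n$.
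\end{proof}

\begin{cor}\label{unbounded}
Let $E$, $p$ and $F$ be as in Theorem \ref{main}, but assume only that $E(F^\cyc)\otimes\QQ$ is finite-dimensional. Then $\dim_{\Fp}\Sha(E/L)[p]$ is unbounded as $L$ runs over the finite extensions of $K$ in $K(E[p^\infty])$. If $\Sel(E/F^\cyc)[p]$ is finite, then every finite abelian $p$-group embeds into one of these groups $\Sha(E/L)$.
\end{cor}
\begin{proof}
Let $\mathcal L\subseteq K_\infty$ be an extension of $K$. Any finite subgroup of $\Sha(E/\mathcal L)$ is the image of a finite subgroup of $\Sha(E/L)$ for some finite $L/K$ in $\mathcal L$. A quotient of a finite abelian group is isomorphic to a subgroup of it, so it suffices to find the required groups in some $\Sha(E/\mathcal L)$.

If $\Sel(E/F^\cyc)[p]$ is finite, we take $\mathcal L=K_n^\cyc$ for large $n$ and apply Theorem \ref{main}. Otherwise we take $\mathcal L=F^\cyc$. The group $E(F^\cyc)\otimes\Qp/\Zp$ has finite $p$-torsion by assumption, so $\Sha(E/F^\cyc)[p]$ is infinite by \eqref{descent}.
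\end{proof}

\section{Curves over $\QQ$ and an example}\label{example}

Kato \cite[Theorem 14.4]{K}, using Rohrlich's nonvanishing theorem \cite{R}, proved that $A(\QQ(\mu_{m^\infty}))$ is finitely generated for every $m\geq1$ and every quotient $A$ of a modular Jacobian $J_1(N)$. By modularity \cite{BCDT} this applies to all elliptic curves over $\QQ$.

\begin{cor}\label{overQ}
Let $E/\QQ$ be an elliptic curve without complex multiplication that admits a rational isogeny of prime degree $p$. Then $\Sha(E/L)[p]$ is unbounded as $L$ runs over the number fields contained in $\QQ(E[p^\infty])$.
\end{cor}
\begin{proof}
The semisimplification of $E[p]$ is a sum of two characters. Let $F$ be generated by $\mu_{2p}$ and the field that these characters cut out. Then $F/\QQ$ is abelian, and $\QQ(E[p^\infty])/F$ is pro-$p$ because its Galois group acts unipotently on $E[p]$. We have $F^\cyc\subseteq\QQ(\mu_{m^\infty})$ for some $m$, so $E(F^\cyc)$ is finitely generated and Corollary \ref{unbounded} applies.
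\end{proof}

Finally, let $p=5$ and consider the curve $X_1(11)$, given by
\begin{equation*}
E\colon\quad y^2+y=x^3-x^2\ .
\end{equation*}
It has no complex multiplication and $(0,0)$ is a point of order $5$, so we may take $F=\QQ(\mu_5)$. It is shown in \cite[Chapter 5]{CS} that $\Sel(E/\QQ(\mu_{5^\infty}))=0$. Thus all three terms of \eqref{descent} vanish over $F^\cyc$, and Hypothesis \ref{hyp} holds. By Theorem \ref{main} there is a constant $c_1>0$ such that for all large $n$ the group $\Sha(E/\QQ(E[5^n],\mu_{5^\infty}))$ contains a direct sum of at least $c_15^n$ copies of $\QQ_5/\mathbb Z_5$. In particular, every finite abelian $5$-group embeds into the Tate--Shafarevich group of $X_1(11)$ over some number field in its $5$-division tower.

\end{document}
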